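\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}

\title{{\Large\bf Regular representations by uniform hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite group of order $n$, in its regular action, is the full automorphism group of a $k$-uniform hypergraph whenever $3\le k\le n-3$, with exactly five exceptions: $S_3$ for $k=3$, and $\Z_2^3$ and $Q_8$ for $k=3,5$. Together with the classical theorem for graphs, this solves the regular representation problem for finite groups in all uniformities. It also confirms the conjecture that the possible uniformities of a group form an interval.

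For infinite groups we show that there is no exception for any $k\ge 3$.

\bigskip
\noindent{\bf Keywords:} regular representation, Cayley hypergraphs, asymmetric hypergraphs, automorphism.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} (or $k$-uniform hypergraph) consists of a set of vertices and a family of $k$-element sets of vertices, called edges. It is \emph{asymmetric} if the identity is its only automorphism. A \emph{Cayley $k$-graph} of a group $G$ is a $k$-graph with vertex set $G$ which is preserved by all translations $x\mapsto gx$. If it has no other automorphism, we call it a \emph{hypergraphical regular representation} of $G$, shortly a \emph{$k$-HRR}. Throughout, $k$ is a positive integer, $D_m$ is the dihedral group of order $2m$, and $Q_8$ is the quaternion group.

For $k=2$ these are the graphical regular representations. The question of their existence was answered, after a long series of papers, by Hetzel and Godsil:

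\begin{theorem}\cite{Het,God}\label{grr}
A finite group has a $2$-HRR if and only if it is not abelian of exponent greater than two, not generalized dicyclic, and not one of $13$ further groups of order at most $32$.
\end{theorem}

The analogous question for directed graphs was solved by Babai, both for finite \cite{Bab80} and for infinite groups \cite{Bab78}.

For hypergraphs the problem goes back to Foldes and Singhi \cite{FS}, whose constructions concern groups that are large in comparison with $k$. Jajcay \cite{Jaj} solved the version in which edges of different sizes are allowed. Jajcay and Jajcayov\'a \cite{JJ} returned to the uniform version, with emphasis on $k=3$. The problem which remained is to find, for a given group of order $n$, \emph{all} $k$ for which a $k$-HRR exists. It has been conjectured that a group with a $j$-HRR has a $k$-HRR whenever $j\le k\le n-j$. Mih\'alov\'a \cite{M22} verified this by computer for all groups of order at most $32$ except $\Z_2^5$. In \cite{M23} she treated certain larger groups, using also a method of Erskine and Tuite.

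We give a complete answer.

\begin{theorem}\label{main}
Let $G$ be a finite group of order $n$ and let $3\le k\le n-3$. Then $G$ has no $k$-HRR if and only if
\begin{itemize}
\item[1.] $G\cong S_3$ and $k=3$, or
\item[2.] $G\cong\Z_2^3$ or $G\cong Q_8$, and $k\in\{3,5\}$.
\end{itemize}
\end{theorem}

For small $k$, and for small groups, Theorem \ref{main} overlaps with the papers cited above. Its point is that every group and every $k$ are covered. The proof is constructive and needs neither a computer nor Theorem \ref{grr}.

The values of $k$ outside this range bring nothing new. The cases $k=2$ and $k=n-2$ are equivalent (Observation \ref{compl}) and are decided by Theorem \ref{grr}. For $k\in\{1,n-1,n\}$ a Cayley $k$-graph is empty or complete, so a $k$-HRR exists only if $n\le2$. In particular, the conjecture is true.

\begin{theorem}\label{interval}
If a finite group of order $n$ has a $j$-HRR, then it has a $k$-HRR for every $k$ with $j\le k\le n-j$.
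\end{theorem}

Our last result deals with infinite groups.

\begin{theorem}\label{infinite}
Every infinite group has a $k$-HRR for every integer $k\ge3$.
\end{theorem}

Section \ref{sec:prep} contains the basic tools and the five exceptions. In Section \ref{sec:large} we give two constructions which place an asymmetric hypergraph on a coset of a subgroup. The few groups to which they do not apply are treated in Section \ref{sec:small}, and Theorems \ref{main} and \ref{interval} are proved in Section \ref{sec:proof}. Theorem \ref{infinite} is proved in Section \ref{sec:inf}. We end with two problems.

\section{Preliminaries and the exceptional groups}\label{sec:prep}

Following \cite{JN}, the \emph{set-complement} of a $k$-graph on a finite set $X$ is obtained by replacing every edge $E$ by $X\setminus E$. The \emph{complement} is obtained by interchanging edges and non-edges. Neither operation changes the automorphism group. This gives:

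\begin{observation}\label{compl}
A group of order $n>k$ has a $k$-HRR if and only if it has an $(n-k)$-HRR.
\end{observation}

For a Cayley $k$-graph $H$ of $G$, let $\Fix(H)$ be the set of vertices fixed by every automorphism of $H$ which fixes $1$. Thus $H$ is a $k$-HRR if and only if $\Fix(H)=G$. The next observation is standard for Cayley graphs.

\begin{observation}\label{gen}
The set $\Fix(H)$ is closed under multiplication. In particular, if $G$ is finite and $\Fix(H)$ generates $G$, then $H$ is a $k$-HRR.
\end{observation}

\begin{proof}
Let $g,h\in\Fix(H)$ and let $\phi$ be an automorphism with $\phi(1)=1$. The automorphism $x\mapsto g^{-1}\phi(gx)$ fixes $1$, and hence it fixes $h$. So $\phi(gh)=gh$.
\end{proof}

The Cayley $k$-graph with given \emph{base sets} has as its edges all translates of these sets. For $g\ne1$ we denote by $d(g)$ the number of edges containing $\{1,g\}$. A pair $\{x,y\}$ then lies in $d(x^{-1}y)$ edges, and automorphisms preserve this number. A \emph{clique} of a $k$-graph is a set of at least $k$ vertices all of whose $k$-subsets are edges.

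Our building blocks are asymmetric hypergraphs. Jiang and Ne\v{s}et\v{r}il \cite[Theorem 2]{JN} proved that the least order of an asymmetric $j$-graph with more than one vertex is $6$ for $j=2,3$, and $j+2$ for $j\ge4$. We need all larger orders as well.

\begin{lemma}\label{asym}
If $m\ge6$ and $2\le j\le m-2$, then there is an asymmetric $j$-graph on $m$ vertices which has no clique of size $m-1$.
\end{lemma}

\begin{proof}
By the quoted theorem there is an asymmetric $j$-graph on $\max(6,j+2)$ vertices. A $j$-graph on at least $j$ vertices and its complement cannot both have an isolated vertex, since some $j$-set would contain both these vertices. Adding an isolated vertex to an asymmetric $j$-graph which has none keeps it asymmetric. So by induction there is an asymmetric $j$-graph on $m$ vertices. This $j$-graph and its complement cannot both have a clique of size $m-1$, as the two cliques would share at least $m-2\ge j$ vertices.
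\end{proof}

\begin{lemma}\label{except}
The groups $S_3$, $\Z_2^3$ and $Q_8$ have neither a $2$-HRR nor a $3$-HRR.
\end{lemma}

\begin{proof}
A Cayley $k$-graph $H$ of $G$ is a union of orbits of $G$ on $k$-sets. The automorphisms of the group $G$ permute these orbits and fix $1$. So it suffices to show that $H$ has fewer than $|\mathrm{Aut}(G)|$ images under $\mathrm{Aut}(G)$.

The group $\Z_2^3$ has seven orbits on pairs and seven on triples. Hence there are at most $\binom73=35<168$ images.

The group $S_3$ has orbits of lengths $3,3,3,6$ on pairs and $6,6,6,2$ on triples. Hence there are at most $3<6$ images.

The group $Q_8$ has four orbits on pairs, which gives at most $6<24$ images. It has seven orbits on triples, and exactly three of them consist of triples containing a coset of the centre. This gives at most $\binom31\binom42=18<24$ images.
\end{proof}

\section{Regular representations of finite groups}

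In this section $G$ is a finite group of order $n$ and $3\le k\le n/2$.

\subsection{Two constructions}\label{sec:large}

Let $K$ be a proper subgroup of $G$ of order $m\ge4$ and index $t$. By a \emph{coset} we mean a left coset of $K$. The \emph{parts} of a set $E\subseteq G$ are its non-empty intersections with the cosets. Translations preserve the sizes of the parts. We fix a coset $C\ne K$.

For the first construction we assume that
\begin{equation}\label{assume}
k\ne m\ \text{ if } t=2,\qquad\qquad 4\nmid k\ \text{ if } m=4.
\end{equation}
Put $u=\lfloor k/m\rfloor+1$, so that $k<um$. We have $u+1\le t$. Indeed, if $t\ge3$, then $u+1\le\lfloor t/2\rfloor+2\le t$. If $t=2$, then $k<m$ and $u=1$.

Write $k-1=qm+r$ with $q\ge0$ and $2\le r\le m+1$. We choose a number $j$ and a set $R\subseteq G\setminus(K\cup C)$ as follows.
\begin{itemize}
\item If $r\le m-2$, then $u=q+1$. Let $j=r$, and let $R$ have $q$ parts of size $m$.
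\item If $r\ge m-1$, then $u=q+2$. Let $j=2$, and let $R$ have $q$ parts of size $m$ and one part of size $r-2$. Here $r-2\ge2$: this is clear for $m\ge5$, and for $m=4$ it follows from (\ref{assume}).
\end{itemize}
In both cases $R$ has $u-1\le t-2$ parts, each of size at least two. Moreover $2\le j\le m-2$ and $1+|R|+j=k$. In particular $k\ge2u+1$.

A $j$-graph $L$ with vertex set $C$ is called \emph{suitable} if the following hold.
\begin{itemize}
\item[(a)] The vertices fixed by all automorphisms of $L$ generate $G$.
\item[(b)] $L$ has no clique of size $m-1$.
\item[(c)] If $k=3$, $P$ is a clique of $L$ with $|P|\ge m/2$, and $g\in G\setminus\{1\}$, then $gP$ is not a clique of $L$.
\end{itemize}
Given a suitable $L$, let $H_L$ be the Cayley $k$-graph with edge set $\B\cup\C$, where
\begin{align*}
\B&=\{E\subseteq G;\ |E|=k,\ E\text{ has at most $u$ parts}\},\\
\C&=\{g(\{1\}\cup R\cup A);\ g\in G,\ A\text{ is an edge of }L\}.
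\end{align*}
The edge $g(\{1\}\cup R\cup A)$ has $u+1$ parts, and $\{g\}$ is its only part of size one. We call $g$ its \emph{root}. So the edges with root $1$ are exactly the sets $\{1\}\cup R\cup A$.

\begin{lemma}\label{first}
Assume (\ref{assume}) and let $L$ be suitable.
\begin{itemize}
\item[1)] The cliques of $H_L$ of size $um$ are exactly the unions of $u$ cosets.
\item[2)] $H_L$ is a $k$-HRR of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
A union of $u$ cosets is a clique. Suppose that $Q$ is another clique of size $um$. Then $Q$ has at least $u+1$ parts. As $k\ge u+2$ and no edge has more than $u+1$ parts, $Q$ has exactly $u+1$ parts. Every $k$-subset of $Q$ which meets all of them belongs to $\C$.

\medskip
\noindent{\bf Case 1.} $Q$ has a part of size one.

After a translation we may assume that this part is $\{1\}$. Then every $k$-subset of $Q$ meeting all parts has root $1$, so it has the form $\{1\}\cup R\cup A$. Fix one such subset. Suppose that $Q\setminus R$ has a vertex in a coset met by $R$. Putting it in the place of a vertex of $R$ from the same coset gives an edge with root $1$ which does not contain $R$, and this is impossible.

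Hence $Q=\{1\}\cup R\cup P$ with $P\subseteq C$, and
\[
|P|\ge um-1-(u-1)m=m-1.
\]
Every $j$-subset of $P$ is an edge of $L$, contrary to (b).

\medskip
\noindent{\bf Case 2.} All parts of $Q$ have size at least two.

If $k\ge2u+2$, then $Q$ has a $k$-subset with $u+1$ parts, all of size at least two. This subset is not an edge.

If $k=2u+1$ and $u\ge2$, then $|Q|\ge4u>2(u+1)$, so some part of $Q$ has size at least three. Hence $Q$ has a $k$-subset with $u+1$ parts of sizes $3,1,1,2,\dots,2$. Again this is not an edge.

It remains that $u=1$ and $k=3$. Let $P,P'$ be the parts of $Q$, where $|P|\ge m/2$. For $g\in P'$ and distinct $x,y\in P$, the triple $\{g,x,y\}$ is an edge with root $g$. So $g^{-1}P$ is a clique of $L$ for every $g\in P'$. Since $|P'|\ge2$, this contradicts (c). The first statement is proved.

\medskip
For the second statement, let $\phi$ be an automorphism of $H_L$ with $\phi(1)=1$. As $1\le u<t$, two vertices lie in the same coset if and only if no union of $u$ cosets separates them. By the first statement, $\phi$ therefore permutes the cosets. Consequently it preserves $\C$ and permutes the edges with root $1$.

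A $j$-graph on $m$ vertices with at most one edge has no vertex fixed by all its automorphisms, because $2\le j\le m-2$. So by (a), $L$ has at least two edges. Thus $C$ is the only coset on which the edges with root $1$ do not all agree. It follows that $\phi(C)=C$ and that $\phi$ induces an automorphism of $L$. By (a), $\Fix(H_L)$ generates $G$, and Observation \ref{gen} applies.
\end{proof}

For subgroups of order five Lemma \ref{asym} is not available. There we use the tree $Y$ with edges $12,23,34,35$, and its set-complement $\bar Y$, which is a $3$-graph. All automorphisms of $Y$ and of $\bar Y$ fix the vertices $1,2,3$. The graph $Y$ has no triangle. The $3$-graph $\bar Y$ has no clique of size four, since $Y$ has no vertex of degree four.

The second construction covers the case $t=2$, $k=m$. The role of the root is now played by a set of two or three vertices.

\begin{lemma}\label{second}
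If $G$ has a subgroup $K$ of index two and order $m\ge5$, then $G$ has an $m$-HRR.
\end{lemma}

\begin{proof}
If $K$ has an element $a$ of order greater than two, put $M=\{1,a\}$. Otherwise $m$ is a power of two, so $m\ge8$, and we let $M$ be any $3$-subset of $K$. In both cases $gM=M$ holds only for $g=1$. We call the sets $gM$, $g\in G$, \emph{markers}.

Put $j=m-|M|$, so that $|M|<j\le m-2$. Let $L$ be a $j$-graph on $C=G\setminus K$ which is asymmetric if $m\ge6$ (Lemma \ref{asym}) and is a copy of $\bar Y$ if $m=5$. Let $H$ have edge set $\B\cup\C$, where
\begin{align*}
\B&=\{E\subseteq G;\ |E|=m,\ E\text{ has a part of size at least }m-1\},\\
\C&=\{g(M\cup A);\ g\in G,\ A\text{ is an edge of }L\}.
\end{align*}
The smaller part of an edge from $\C$ is a marker, and every marker arises in this way.

Call an edge \emph{inner} if every $m$-set obtained from it by exchanging one vertex is an edge. The edges $K$ and $C$ are inner. Any other edge $E$ has two parts, and the smaller one has size $1$ or $|M|$. A vertex lies in at most two markers of size two, and $m\ge5$. So by exchanging one vertex of $E$ we can obtain a set whose smaller part is a pair which is not a marker. (If $|M|=3$, then no pair is a marker.) Such a set is not an edge. Hence $K$ and $C$ are the only inner edges.

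It follows that every automorphism preserves $\{K,C\}$, preserves $\C$, and permutes the markers. The translations are transitive on the markers. So it suffices to show that an automorphism $\phi$ with $\phi(M)=M$ is the identity.

Such a $\phi$ permutes the edges with smaller part $M$, which are the sets $M\cup A$. So it induces an automorphism of $L$. If $m\ge6$, then $\phi$ fixes $C$ pointwise. If $m=5$, then the markers contained in $C$ form a $5$-cycle, and $\phi$ fixes three of its vertices. So again $\phi$ fixes $C$ pointwise.

Now take $c\in C$. As $cM\subseteq C$, the automorphism $x\mapsto c^{-1}\phi(cx)$ also preserves $M$, and therefore it also fixes $C$ pointwise. This means that $\phi$ fixes $cC=K$ pointwise.
\end{proof}

\subsection{Cyclic groups and small groups}\label{sec:small}

For $k=3$ the following lemma is known, see \cite{JJ}.

\begin{lemma}\label{cyclic}
The group $\Z_n$ has a $k$-HRR whenever $3\le k\le n/2$.
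\end{lemma}

\begin{proof}
We write the group additively and take the base sets
\[
I=\{0,1,\dots,k-1\},\qquad J=\{0,1,\dots,k-2,k\}.
\]
Their $2n$ translates are distinct. Counting differences gives $d(1)=2k-3$, $d(x)=2(k-x)$ for $2\le x\le k-1$, and $d(x)\le2$ for $k\le x\le n/2$. So $d$ attains its maximum only at $\pm1$, and every automorphism preserves the cycle $0,1,\dots,n-1$. A non-identity automorphism fixing $0$ can thus only be $x\mapsto-x$.

On this cycle $J$ consists of two arcs, with $k-1\ge2$ vertices and with one vertex. The longer arc is followed by a gap of one vertex and preceded by a gap of $n-k-1\ge2$ vertices. In $-J$ the two gaps are interchanged. So $-J$ is not an edge.
\end{proof}

For the small groups we use the following notation.
\begin{itemize}
\item In $\Z_4\times\Z_2$ and in $D_4$, the generators $a,b$ have orders $4,2$. In $D_4$ we have $ba=a^3b$.
\item $\Z_3^2=\langle a,b\rangle$ and $\Z_2^3=\langle a,b,c\rangle$.
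\item $Q_8=\{\pm1,\pm a,\pm b,\pm c\}$, where $c=ab$.
\item In $A_4$, $V=\{1,x,y,z\}$ is the subgroup of order four, and $c$ is an element of order three with $xc=cy$.
\end{itemize}

\begin{lemma}\label{three}
The groups $\Z_4\times\Z_2$, $\Z_3^2$, $D_4$ and $A_4$ have a $3$-HRR.
\end{lemma}

\begin{proof}
An automorphism fixing $1$ acts on the \emph{link}, the graph on $G\setminus\{1\}$ formed by the pairs $\{g,h\}$ for which $\{1,g,h\}$ is an edge. A base set $\{1,g,h\}$ contributes to the link the pairs $\{g,h\}$, $\{g^{-1},g^{-1}h\}$ and $\{h^{-1},h^{-1}g\}$. For the base sets below, the edges of the link form one triangle and two paths attached to it.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
$G$ & base sets & triangle & paths\\ \hline
$\Z_4\times\Z_2$ & $\{1,a,a^2\}$, $\{1,a,b\}$ & $a,a^2,a^3$ & $(a,b,ab)$, $(a^3,a^3b)$\\ \hline
$\Z_3^2$ & $\{1,a,b\}$, $\{1,a,ab\}$, & $a,a^2,b$ & $(a,ab,a^2b^2,b^2,ab^2)$,\\
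 & $\langle a\rangle$, $\langle ab\rangle$ & & $(a^2,a^2b)$\\ \hline
$D_4$ & $\{1,a^2,b\}$, $\{1,a,b\}$ & $b,a^2,a^2b$ & $(b,a)$, $(b,a^3b,a^3)$\\ \hline
$A_4$ & $\{1,x,y\}$, $\{1,c,cx\}$, $\langle c\rangle$ & $x,y,z$ & $(x,xc^2)$, $(x,c^2,c,cx)$
\end{tabular}
\end{center}

The first two links are asymmetric (the first has one isolated vertex, the second has none). In the third link, $b$ is the only vertex of degree four, and $a$ is its only neighbour of degree one. In the last link, $x$ is the only vertex of degree four, and $c$ is the only vertex at distance two from it. In each case Observation \ref{gen} applies.
\end{proof}

\begin{lemma}\label{four}
The groups $D_4$, $\Z_2^3$, $\Z_4\times\Z_2$, $\Z_3^2$, $Q_8$ and $A_4$ have a $4$-HRR.
\end{lemma}

\begin{proof}
A base set $E$ contributes to $d(g)$ the number of pairs $(v,w)\in E^2$ with $v^{-1}w=g$, divided by the number of $h\in G$ with $hE=E$. This gives the following values.

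\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$G$ & base sets & values $g:d(g)$\\ \hline
$D_4$ & $\{1,a,a^2,b\}$, $\{1,a,a^2,ab\}$, & $ab:2$;\quad $a^2b:3$;\\
 & $\langle a^2,b\rangle$ & $a^{\pm1},a^3b:4$;\quad $a^2,b:5$\\ \hline
$\Z_2^3$ & $\{1,a,b,c\}$, $\{1,a,c,abc\}$, & $abc:2$;\quad $b:3$;\quad $bc:4$;\\
 & $\langle a,b\rangle$, $\langle a,c\rangle$ & $c,ab,ac:5$;\quad $a:6$\\ \hline
$\Z_4\times\Z_2$ & $\{1,a,a^2,b\}$, $\{1,a,b,ab\}$ & $a^{\pm1}:3$;\quad $b:4$;\quad others $:2$\\ \hline
$\Z_3^2$ & $\{1,a,a^2,b\}$, $\{1,a,b,ab\}$, & $(ab^2)^{\pm1}:3$;\quad $(ab)^{\pm1}:4$;\\
 & $\{1,b,ab,ab^2\}$ & $b^{\pm1}:5$;\quad $a^{\pm1}:6$\\ \hline
$Q_8$ & $\{1,-1,a,b\}$, $\{1,-1,b,c\}$, & $\pm c:3$;\quad $\pm a:4$;\\
 & $\langle a\rangle$, $\langle b\rangle$ & $\pm b:5$;\quad $-1:6$\\ \hline
$A_4$ & $\{1,cx,cy,cz\}$, $\{1,x,c,cy\}$, $V$ & $z:3$;\quad $x,y:4$;\quad others $:\ \le2$
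\end{tabular}
\end{center}

Let $\phi$ be an automorphism with $\phi(1)=1$.

For $D_4$, the table shows that $\phi$ fixes the generators $ab$ and $a^2b$. For $\Z_2^3$, it shows that $\phi$ fixes the generators $a$, $b$ and $bc$. So Observation \ref{gen} applies.

For $\Z_4\times\Z_2$, $\phi$ preserves the set of pairs $\{g,ga\}$ and the set of pairs $\{g,gb\}$. So it is the identity or the inversion. The inversion maps the first base set to $\{a^2,a^3,1,b\}$. This is not an edge, since the only edge containing $\{a^2,a^3,1\}$ is $\{a^2,a^3,1,a^2b\}$.

For $\Z_3^2$, $\phi$ preserves the partitions into cosets of $\langle a\rangle$, of $\langle b\rangle$ and of $\langle ab\rangle$. The first two partitions give $\phi(a^ib^l)=a^{\varepsilon i}b^{\delta l}$ with $\varepsilon,\delta\in\{1,-1\}$, and the third gives $\varepsilon=\delta$. The inversion maps the first base set to $\langle a\rangle\cup\{b^2\}$. This is not an edge, since every edge containing $\langle a\rangle$ has its fourth vertex in $b\langle a\rangle$.

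For $Q_8$, $\phi$ fixes $-1$ and maps every $g$ to $\pm g$. The pairs which form an edge together with $\{1,-1\}$ are
\[
\{a,b\},\ \{-a,-b\},\ \{b,c\},\ \{-b,-c\},\ \{a,-a\},\ \{b,-b\}.
\]
So $\phi$ changes the signs of all of $a,b,c$ or of none. In the former case it maps the edge $a\{1,-1,a,b\}=\{a,-a,-1,c\}$ to $\{a,-a,-1,-c\}=a\{1,-1,a,-b\}$. By the list above this is not an edge.

For $A_4$, $\phi$ fixes $z$. It also permutes the cosets of $V$, since $d(g)\ge3$ holds exactly for $g\in V\setminus\{1\}$. The only edge whose intersection with $V$ is $\{1\}$ is $\{1,cx,cy,cz\}$. Hence $\phi$ preserves $cV$ and fixes its fourth vertex $c$. As $c$ and $z$ generate $A_4$, Observation \ref{gen} applies.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Theorem \ref{interval}}\label{sec:proof}

We begin with Theorem \ref{main}. In the five listed cases there is no $k$-HRR, by Lemma \ref{except} and Observation \ref{compl}. For the converse we may assume $3\le k\le n/2$, again by Observation \ref{compl}. By Lemma \ref{cyclic} we may also assume that $G$ is not cyclic.

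\medskip
\noindent{\bf Case 1.} $G$ has a proper subgroup of order at least six.

Let $K$ be a maximal subgroup of order $m\ge6$. If $K$ has index two and $k=m$, we use Lemma \ref{second}. Otherwise (\ref{assume}) holds, and by Lemma \ref{first} it suffices to find a suitable $L$. The subgroup generated by $C$ properly contains $K$, so it equals $G$. Thus every asymmetric $L$ satisfies (a). For $k\ge4$, Lemma \ref{asym} now gives a suitable $L$.

For $k=3$ we have $j=2$. Let $L$ be a path $v_1,v_2,\dots,v_m$ through $C$ together with the edge $v_2v_4$. This graph is asymmetric, and its only clique with at least three vertices is $P=\{v_2,v_3,v_4\}$. So (a) and (b) hold, and (c) is vacuous for $m\ge7$.

For $m=6$ we need $gP\ne P$ for all $g\ne1$. The translations preserving $C$ form a group of order six which acts regularly on $C$. A non-trivial stabilizer of a triple has order three, and this group has only one subgroup of order three. So only two triples in $C$ have a non-trivial stabilizer. We number the vertices so that $P$ is neither of them.

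\medskip
\noindent{\bf Case 2.} All proper subgroups of $G$ have order at most five.

If $n$ is a power of a prime $p$, then $G$ has a subgroup of order $n/p>1$, and so $n\in\{8,9,25\}$. Otherwise all Sylow subgroups are proper, so $n$ divides $60$. Groups of order $15$ are cyclic. Groups of orders $20$, $30$ and $60$ have subgroups of orders $10$, $15$ and $12$, respectively. A group of order $12$ other than $A_4$ has a subgroup of order six. Hence $G$ is one of
\[
S_3,\quad \Z_4\times\Z_2,\quad \Z_2^3,\quad D_4,\quad Q_8,\quad \Z_3^2,\quad D_5,\quad \Z_5^2,\quad A_4.
\]

For the first six groups $k\le4$, and Lemmas \ref{three} and \ref{four} cover all cases which are not exceptional.

For $D_5$ and $\Z_5^2$ let $K$ have order five. The case $G=D_5$, $k=5$ follows from Lemma \ref{second}. In all other cases (\ref{assume}) holds. Any two distinct elements of $C$ generate $G$. So a copy of $Y$ (if $j=2$) or of $\bar Y$ (if $j=3$) is suitable, and Lemma \ref{first} applies.

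For $A_4$ the cases $k=3,4$ follow from Lemmas \ref{three} and \ref{four}. For $k=5,6$ take $K=V$. Then (\ref{assume}) holds and $j=2$. Let $L$ consist of a path on three vertices and an isolated vertex. It has no triangle, and two of its vertices are fixed by all its automorphisms. Any two distinct elements of $C$ generate $A_4$. So $L$ is suitable, and Lemma \ref{first} applies. Theorem \ref{main} is proved.

\bigskip
We turn to Theorem \ref{interval}. Let $G$ have a $j$-HRR. By Observation \ref{compl} we may assume $j<k<n-j$. Then $n\ge4$, so $j\ge2$ and $3\le k\le n-3$. Suppose that $G$ has no $k$-HRR. By Theorem \ref{main}, $G$ is one of $S_3$, $\Z_2^3$, $Q_8$, and $\min(k,n-k)=3$. This forces $j=2$, contrary to Lemma \ref{except}.

\section{The proof of Theorem \ref{infinite}}\label{sec:inf}

Let $G$ be a group of infinite cardinality $\kappa$ and let $k\ge3$. Such a group need not have a large proper subgroup. So instead of a coset we use a set of elements in general position, and we place a forest on it.

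\begin{lemma}\label{roots}
For every $g\ne1$ there are $\kappa$ elements $s\in G$ with $s^2\ne g$.
\end{lemma}

\begin{proof}
Suppose not, and let $h\in G$. All but fewer than $\kappa$ elements $s$ satisfy $s^2=g=(sh)^2$, and hence $s^{-1}hs=h^{-1}$. So there are $s,s'$ such that each of $s$, $s'$, $ss'$ conjugates $h$ to $h^{-1}$. This gives $h^2=1$. As $h$ was arbitrary, no element has square $g$, a contradiction.
\end{proof}

We use a standard forest $T$. Its vertices are the non-empty finite strictly decreasing sequences of ordinals less than $\kappa$ whose first term is not $0$. The sequences of length one are the \emph{initial} vertices. Every other vertex $v$ is joined to its \emph{parent} $p(v)$, obtained by deleting the last term. The forest has $\kappa$ vertices, $\kappa$ of them are initial, and none is isolated. Every vertex has fewer than $\kappa$ children.

The last term of a vertex is the least ordinal exceeding the last terms of all its children. An automorphism of $T$ which preserves the set of initial vertices preserves the parent relation. By transfinite induction it preserves last terms, and so it is the identity.

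We shall choose an element $s_v\in G\setminus\{1\}$ for every vertex $v$ of $T$, together with base sets of size $k$ of two kinds. In each base set one or two pairs are \emph{designated}.
\begin{itemize}
\item For every non-initial $v$, there is one set $E_v\supseteq\{1,s_{p(v)},s_v\}$. Its designated pairs are $\{1,s_{p(v)}\}$ and $\{1,s_v\}$.
\item For every $v$, there are \emph{auxiliary} sets containing $\{1,s_v\}$, in which only this pair is designated. Their number is $\kappa$ if $v$ is initial, and $k+1$ otherwise.
\end{itemize}
Put $S=\{s_v;\ v\in V(T)\}$. For a set $E$ put $\Delta(E)=\{x^{-1}y;\ x,y\in E,\ x\ne y\}$.

\begin{claim}\label{choice}
The choice can be made so that the following hold.
\begin{itemize}
\item[1)] The sets $\{s_v,s_v^{-1}\}$ are pairwise disjoint, and every $g\ne1$ is a product of two elements of $S$.
\item[2)] If $\{x,y\}$ is a non-designated pair in a base set $E$, then $x^{-1}y$ lies neither in $S\cup S^{-1}$ nor in $\Delta(E')$ for any other base set $E'$.
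\end{itemize}
\end{claim}

\begin{proof}
Split the initial vertices into pairs indexed by $G\setminus\{1\}$. We have $\kappa$ tasks: one for each such pair, one for each non-initial vertex, and one for each auxiliary set. Enumerate them in order type $\kappa$. Before performing a task, we perform the finitely many outstanding tasks that define the elements $s_v$ on which it depends.

At any moment let $U$ consist of $1$, of all $s_v^{\pm1}$ chosen so far, and of the elements of $\Delta(E)$ for all base sets $E$ completed so far. Then $U=U^{-1}$ and $|U|<\kappa$. The choices of $s$ below are therefore possible by Lemma \ref{roots}.

For the pair $\{v,w\}$ indexed by $g$, choose $s$ with $s\notin U$, $s^{-1}g\notin U$ and $s^2\ne g$. Put $s_v=s$ and $s_w=s^{-1}g$. Then $s_vs_w=g$ and $s_w\ne s_v^{\pm1}$.

For a non-initial $v$, put $h=s_{p(v)}$. Choose $s$ with $s\notin U$, $h^{-1}s\notin U$ and $s^2\ne h$, and put $s_v=s$. Then also $h^{-1}s\ne s^{\pm1}$. We start $E_v$ with $\{1,h,s\}$. An auxiliary set is started with $\{1,s_v\}$.

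A started set is completed to size $k$ one element at a time. Each new element $y$ is chosen so that $x^{-1}y\notin U$ for all $x$ already in the set.

Thus the quotients of a non-designated pair avoid all the elements $s_v^{\pm1}$ and all the earlier sets $\Delta(E')$ present when its base set is completed. From then on they belong to $U$, so later choices avoid them. Both properties follow.
\end{proof}

Let $H$ be the Cayley $k$-graph with these base sets. Every base set has a non-designated pair, and $\Delta$ is invariant under translations. So by Claim \ref{choice} no base set is a translate of another. The translates of a base set $E$ contribute between $1$ and $k$ to $d(g)$ if $g\in\Delta(E)$, and nothing otherwise. Therefore
\begin{itemize}
\item $d(g)\le k$ if $g\notin S\cup S^{-1}$;
\item $k<d(s_v^{\pm1})<\kappa$ if $v$ is not initial;
\item $d(s_v^{\pm1})=\kappa$ if $v$ is initial.
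\end{itemize}

Call a pair of vertices \emph{heavy} if it lies in more than $k$ edges. The heavy pairs in a base set are exactly the designated ones. Hence the edges which contain two heavy pairs through $1$ are exactly the sets $E_v$.

An automorphism $\phi$ of $H$ fixing $1$ thus permutes the sets $E_v$, and with them the pairs $\{s_{p(v)},s_v\}$. As $T$ has no isolated vertex, $\phi$ maps $S$ onto $S$ and induces an automorphism of $T$. The values of $d$ show that this automorphism preserves the set of initial vertices, so it is the identity. Hence $S\subseteq\Fix(H)$. By Claim \ref{choice} and Observation \ref{gen}, $\Fix(H)=G$. Theorem \ref{infinite} is proved.

\section{Concluding remarks}

\noindent{\bf 1.}
For a cyclic group two base sets are enough. The constructions of Section \ref{sec:large} use many more, mostly in order to make the cosets visible.

\smallskip
\noindent{\bf Problem 1} Is there a constant $c$ such that, for every finite group $G$ and every $k$ with $c\log|G|\le k\le|G|/2$, some $k$-HRR of $G$ has a single base set?

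\smallskip
Some lower bound of this kind is needed. A base set containing $1$ has to generate the group, and $\Z_2^r$ requires $r$ generators.

\bigskip
\noindent{\bf 2.}
The statement of Theorem \ref{interval} makes sense for permutation groups which are not regular. Our proof depends on regularity, and we do not know the answer in general.

\smallskip
\noindent{\bf Problem 2} Let $\Gamma$ be the automorphism group of a $j$-graph on a finite set $X$, and let $j\le k\le|X|-j$. Is $\Gamma$ the automorphism group of some $k$-graph on $X$?

\end{document}
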